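\documentclass[preprint,amsmath,amssymb,nofootinbib]{revtex4}
\newcommand{\bea}{\begin{eqnarray}}
\newcommand{\eea}{\end{eqnarray}}

\begin{document}
\title{Generalized Chaplygin gas model: constraints from the lifetime of a cluster halo}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Existing limits on the generalized Chaplygin gas (GCG) as unified dark matter and dark energy leave an allowed interval around $\alpha=0$. We derive a lower limit on $|\alpha|$ that closes it. We prove that an irrotational GCG can be retained in a halo for more than a few dynamical times only if its enthalpy contrast is comparable to the depth of the potential well. No symmetry or equilibrium is assumed, and shocks of the potential flow are allowed. If Abell 2029 has kept some gas within $100$~kpc of its centre for $4$~Gyr, and the dark density in its central $1.1$~Mpc has stayed above ten times the present cosmic mean, then $|\alpha|>1.3\times10^{-4}$. This excludes the whole range allowed by the matter power spectrum. A stronger condition on the core excludes every $\alpha\geq0$ without using perturbation theory.
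\end{abstract}

\maketitle

\section{Introduction}

Since supernovae revealed the cosmic acceleration \cite{SN}, much effort has gone into the idea that dark energy and dark matter are two regimes of one substance. The best known example is the Chaplygin gas \cite{Kam} and its generalization \cite{Bento}, with the equation of state
\bea
p=-\frac{A}{\rho^{\alpha}}\;,\qquad A>0\;.\label{eos}
\eea
It arises from a scalar field with a generalized Born--Infeld action. In a homogeneous universe its density evolves as
\bea
\rho=\rho_{ch0}\left[A_s+(1-A_s)a^{-3(1+\alpha)}\right]^{\frac{1}{1+\alpha}},\qquad A_s=\frac{A}{\rho_{ch0}^{1+\alpha}}\;.
\eea
For $0<A_s<1$ the gas begins as dust and ends as a vacuum energy of density $\rho_\Lambda=A^{1/(1+\alpha)}$.

Wu and Yu \cite{WuYu} combined Hubble parameter, supernova and baryon acoustic oscillation (BAO) data. They obtained $0.67\leq A_s\leq0.83$ and $-0.21\leq\alpha\leq0.42$ at the $95.4\%$ confidence level, which left the GCG viable as a unified model. Linear perturbations give much narrower ranges. Sandvik et al.\ \cite{Sandvik} excluded $|\alpha|\gg10^{-5}$. Including baryons, Park et al.\ \cite{Park} found $-5\times10^{-5}\lesssim\alpha\lesssim10^{-4}$, and Wang et al.\ \cite{Wang} found $\alpha<1.44\times10^{-5}$ from the total matter power spectrum. Nonlinear clustering may weaken these limits \cite{Avelino,Abdullah}. The smallest value we know of is due to El-Zant \cite{ElZant}. He required the pressure to be negligible in the outskirts of halos supported by velocity dispersion, and estimated $\alpha\lesssim10^{-9}$ or $\alpha\gtrsim6.7$. All these results allow sufficiently small $\alpha$.

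Small $\alpha$ has its own difficulty, because a fluid has a single velocity at each point. Irrotational dust develops caustics by gravitational focusing \cite{Ray}. Caustics also appear in spherical collapse models of the Chaplygin gas \cite{Bilic} and in planar waves of k-essence \cite{Babichev}. Whether pressure can prevent them inside a halo was raised for the ghost condensate in Ref.~\cite{Ghost}. Static spherical halos were studied in Refs.~\cite{Lim,ElZant}, but such solutions do not decide whether an aspherical, time-dependent flow could support a halo.

In this paper we derive an inequality that holds for all such potential flows, and apply it to the measured mass profile of Abell 2029. It gives, to our knowledge, the first lower limit on $|\alpha|$. Under the conditions stated below, this limit exceeds the existing upper limits and leaves no allowed value of $\alpha$.

\section{Constraint from the lifetime of a dark halo}

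We set $c=1$ and take $\alpha\geq-1/3$ and $0<A_s<1$. The conserved density $n$ of the gas satisfies $\rho^{1+\alpha}=\rho_\Lambda^{1+\alpha}+n^{1+\alpha}$, so that $\rho\geq\rho_\Lambda$. The specific enthalpy is $\mu=(\rho+p)/n=(n/\rho)^\alpha$, and its logarithm is
\bea
h=\beta\ln\left[1-\left(\frac{\rho_\Lambda}{\rho}\right)^{1+\alpha}\right]
=-\beta\ln\left[1+\left(\frac{\rho_\Lambda}{n}\right)^{1+\alpha}\right],\qquad\beta=\frac{\alpha}{1+\alpha}\;.\label{h}
\eea
The function $h$ has a fixed sign and tends monotonically to zero as $\rho\to\infty$. Unlike an ordinary gas, the GCG cannot build up a large enthalpy by being compressed.

For an irrotational flow, $\mu u_a=-\partial_a\varphi$. This holds by construction for the Born--Infeld field. It also holds for the fluid with irrotational initial data as long as the flow is smooth, by Kelvin's theorem. Put $\varphi=t-S$ and $g_{00}=-(1+2\Phi)$. In the weak field, slow motion limit, the relation $g^{ab}\partial_a\varphi\,\partial_b\varphi=-\mu^2$ and the Einstein equations become
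\bea
&&\partial_tS+\tfrac12|\nabla S|^2+\Phi+h=0\;,\qquad{\bf v}=\nabla S\;,\label{bern}\\
&&\nabla^2\Phi=4\pi G(\rho_b+\rho+3p)\;,\label{poisson}
\eea
where $\rho_b\geq0$ is the density of all other matter. The neglected terms are of relative order $\Phi$, $v^2$ and $h$. In the cases we exclude, $|h|$ is at most about $10^{-5}$.

By a \emph{parcel} we mean a piece of the gas carried by the flow. It is described by a function $m({\bf x},t)\geq0$ of bounded support with
\bea
\partial_tm+\nabla\cdot(m{\bf v})=0\;,\qquad\int m\,d^3x=1\;.\label{parcel}
\eea
In a smooth flow, $m$ is the normalized density of any material volume, however small. We fix lengths $0<r<s$ and a time $T$, and make two assumptions.

\medskip
\noindent(i) \emph{Potential flow.} In an open region of spacetime containing all points within distance $s$ of the parcel for $0\leq t\leq T$, the function $S$ is Lipschitz and $\Phi$ is continuous. Equation~(\ref{bern}) holds there almost everywhere, and Eqs.~(\ref{poisson}) and (\ref{parcel}) hold in the sense of distributions. The velocity may therefore jump across shocks.

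\smallskip
\noindent(ii) \emph{Retention.} For $0\leq t\leq T$, at least a fraction $f$ of the parcel lies within distance $r$ of a possibly moving centre ${\bf X}(t)$. For $R\leq s-r$, the gravitating mass $\int(\rho_b+\rho+3p)\,d^3x$ within distance $R$ of ${\bf X}(t)$ is at least $M(R)\geq0$.
\medskip

These data define a potential depth, assumed positive, and a dynamical time:
\bea
\psi=f\int_r^s\frac{GM(w-r)}{w^2}\,dw\;,\qquad t_*=2s\sqrt{\frac{2}{\psi}}\;.\label{psi}
\eea
For $T\geq t_*$, let $\ell(t)$ rise linearly from $0$ to $s$ in the time $\tau=t_*/4$, stay at $s$, and fall linearly to $0$ during the last interval of length $\tau$. We write $\overline g({\bf x},t)$ for the mean of $g$ over the sphere of radius $\ell(t)$ about ${\bf x}$, and
\bea
\langle g\rangle=\frac1T\int_0^T\!dt\int m\,g\,d^3x\;.
\eea

\noindent{\bf Theorem.} \emph{Under (i) and (ii), with $T\geq t_*$ and $H_\Lambda^2=8\pi G\rho_\Lambda/3$,}
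\bea
\langle h-\overline h\,\rangle\;\geq\;\epsilon_*\equiv\psi\left(1-\frac{t_*}{T}\right)-\frac12H_\Lambda^2s^2\;.\label{main}
\eea

The proof uses the classical fact that the trajectories of a Hamilton--Jacobi solution minimize the action, in the Eulerian form familiar from optimal transport \cite{BB}. We compare the parcel with copies of itself displaced by a finite distance in every direction. This avoids the term $\nabla^2h$ of the Raychaudhuri equation, which can be arbitrarily large even when $h$ is small.

\medskip
\noindent\emph{Proof.} Fix a unit vector ${\bf e}$ and set
\bea
\chi({\bf x},t)=S({\bf x}+\ell(t){\bf e},t)-S({\bf x},t)\;.
\eea
This function is Lipschitz and vanishes at $t=0$ and $t=T$. Extend it by zero in time, cut it off away from the parcel, mollify it, and use it as a test function in Eq.~(\ref{parcel}). The derivatives of the mollified functions are uniformly bounded and converge almost everywhere. Since $m$ is integrable, dominated convergence gives
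\bea
\langle\partial_t\chi+{\bf v}\cdot\nabla\chi\rangle=0\;.\label{zero}
\eea
Write $V=\Phi+h$ and ${\bf u}=\nabla S({\bf x}+\ell{\bf e},t)$. Using Eq.~(\ref{bern}) at both ${\bf x}$ and ${\bf x}+\ell{\bf e}$, we have almost everywhere
\bea
\partial_t\chi+{\bf v}\cdot\nabla\chi
&=&-\tfrac12u^2+({\bf v}+\dot\ell{\bf e})\cdot{\bf u}-\tfrac12v^2-V({\bf x}+\ell{\bf e})+V({\bf x})\nonumber\\
&=&\tfrac12\dot\ell^2+\dot\ell\,{\bf e}\cdot{\bf v}-\tfrac12|{\bf u}-{\bf v}-\dot\ell{\bf e}|^2-V({\bf x}+\ell{\bf e})+V({\bf x})\;.
\eea
Insert this in Eq.~(\ref{zero}), drop the nonpositive term $-\frac12|{\bf u}-{\bf v}-\dot\ell{\bf e}|^2$, and average over ${\bf e}$. The term ${\bf e}\cdot{\bf v}$ averages to zero, so the unknown velocity disappears:
\bea
\langle h-\overline h\,\rangle\;\geq\;\langle\overline\Phi-\Phi\rangle-\frac1{2T}\int_0^T\dot\ell^2dt
=\langle\overline\Phi-\Phi\rangle-\frac{s^2}{\tau T}\;.\label{step}
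\eea

To bound the gravitational term, let $\sigma=\rho_b+\rho+3p+2\rho_\Lambda$. With $x=\rho/\rho_\Lambda\geq1$ we have $\rho+3p=\rho_\Lambda(x-3x^{-\alpha})$. For $\alpha\geq-1/3$ this increases with $x$ and equals $-2\rho_\Lambda$ at $x=1$. Hence $\sigma\geq0$. Gauss's theorem applied to Eq.~(\ref{poisson}) gives
\bea
\overline\Phi-\Phi=\int_0^{\ell}\frac{G\,dw}{w^2}\int_{|{\bf y}-{\bf x}|<w}\sigma\,d^3y\;-\;\frac12H_\Lambda^2\ell^2\;.\label{gauss}
\eea
The first term is never negative. If $|{\bf x}-{\bf X}|\leq r$ and $w>r$, the ball of radius $w$ about ${\bf x}$ contains the ball of radius $w-r$ about ${\bf X}$. The inner integral is then at least $M(w-r)$. By (ii), the average of the first term over the parcel is therefore at least $\psi$ whenever $\ell=s$. This holds for a time $T-2\tau$, so Eq.~(\ref{step}) yields
\bea
\langle h-\overline h\,\rangle\geq\psi-\frac1T\left(2\tau\psi+\frac{s^2}{\tau}\right)-\frac12H_\Lambda^2s^2\;.
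\eea
For $\tau=t_*/4=s/\sqrt{2\psi}$ the bracket equals $\psi t_*$, which proves Eq.~(\ref{main}). \hfill$\Box$
\medskip

The coefficient of $\psi$ cannot be improved. In hydrostatic equilibrium $h+\Phi$ is constant, and a small parcel at the centre saturates Eq.~(\ref{main}) as $T\to\infty$, up to the small $H_\Lambda$ term. The theorem says that internal motions, however complicated, replace at most a fraction $t_*/T$ of the hydrostatic support.

To turn Eq.~(\ref{main}) into a constraint in the $A_s$--$\alpha$ plane, we add a third assumption.

\medskip
\noindent(iii) \emph{Density floor.} Within distance $s$ of the parcel, $\rho\geq q\rho_{ch0}$ for $0\leq t\leq T$, where $q\geq1$ is a constant.
\medskip

Arbitrary clumping above the floor is allowed. All values of $h$ in this region lie between $0$ and $h(q\rho_{ch0})$, so Eqs.~(\ref{h}) and (\ref{main}) give
\bea
\eta(\alpha)\equiv\frac{|\alpha|}{1+\alpha}\,\ln\frac{1}{1-A_sq^{-(1+\alpha)}}\;\geq\;\epsilon_*\;.\label{eta}
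\eea
We use three properties of $\eta$.

First, for $\alpha\geq0$ we have $\eta\leq-\alpha\ln(1-A_s/q)$, and hence
\bea
\alpha\geq\frac{\epsilon_*}{-\ln(1-A_s/q)}\;.\label{lower}
\eea
For $\alpha<0$, both factors of $\eta$ increase with $|\alpha|$, so the excluded values again form an interval ending at zero.

Second, for $\alpha>0$ we have $d\ln\eta/d\alpha\leq1/[\alpha(1+\alpha)]-\ln q$. For $q>1$, $\eta$ thus decreases once $\alpha(1+\alpha)\ln q>1$, and large $\alpha$ is excluded too.

Third, the inequalities $-\ln(1-y)\leq y/(1-y)$ and $\alpha q^{-\alpha}\leq1/(e\ln q)$ give, for $q>1$,
\bea
\eta(\alpha)\leq\frac{A_s\,\alpha q^{-\alpha}}{q-1}<\frac{1}{e\,(q-1)\ln q}\qquad\mbox{for all }\alpha\geq0\;.\label{max}
\eea
A high enough floor therefore excludes all nonnegative $\alpha$ at once.

\section{Joint constraints with Abell 2029 and the power spectrum}

Abell 2029 is a massive, relaxed cluster at $z=0.077$. Its hydrostatic mass, inferred from the hot baryons, measures the source of Eq.~(\ref{poisson}) whatever the dark matter is. The non-thermal pressure in its core is below about $2.5\%$ \cite{XRISM}.

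From X-ray and Sunyaev--Zeldovich data, Ettori et al.\ \cite{Ettori} obtained a Navarro--Frenk--White fit with $c_{200}=4.26$, $R_{200}=2.173$~Mpc and $M_{200}=1.257\times10^{15}M_\odot$, for $H_0=70\,{\rm km\,s^{-1}Mpc^{-1}}$. This corresponds to
\bea
M_{\rm fit}(R)=M_sF(R/r_s)\;,\qquad F(x)=\ln(1+x)-\frac{x}{1+x}\;,
\eea
with $r_s=0.510$~Mpc, $M_s=1.478\times10^{15}M_\odot$ and $GM_s/r_s=1.246\times10^7\,({\rm km/s})^2$. It reproduces their tabulated masses, $(2.78\pm0.03)\times10^{14}M_\odot$ at $0.5$~Mpc and $(6.25\pm0.13)\times10^{14}M_\odot$ at $1$~Mpc.

Deep Chandra images are matched by a $1{:}10$ merger that began about $4$~Gyr ago and left the cool core in place \cite{Watson}. We accordingly adopt $T=4$~Gyr and $f=1$. To allow for measurement errors and for growth of the cluster during this time, we take $M(R)=0.8\,M_{\rm fit}(R)$.

With $a=r/r_s$ and $b=(s-r)/r_s$, an integration by parts in Eq.~(\ref{psi}) gives $\psi=0.8\,(GM_s/r_s)\,I$, where
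\bea
I=\int_0^b\frac{F(x)\,dx}{(x+a)^2}=-\frac{F(b)}{a+b}+\frac{b}{(1-a)(1+b)}-\frac{a}{(1-a)^2}\ln\frac{a+b}{a(1+b)}\;.
\eea
Table~\ref{T1} lists the results for two choices of $r$ and $s$, using $H_\Lambda<H_0$. Its last column shows what floors are reasonable. It gives the fitted dark density at the radius $r+s$, which is the lowest fitted value in the region covered by (iii). We took a dark fraction of $0.85$ and $\rho_{ch0}=1.29\times10^{11}M_\odot{\rm Mpc}^{-3}$.

\begin{table}[htbp]
\caption{\label{T1}The enthalpy contrast $\epsilon_*$ required by Abell 2029.}
\begin{ruledtabular}
\begin{tabular}{lccccccc}
region & $r/r_s$ & $s/r_s$ & $I$ & $\psi$ $[({\rm km/s})^2]$ & $t_*$ [Gyr] & $\epsilon_*/c^2$ & $\rho_{\rm fit}/\rho_{ch0}$\\
\hline
halo & 0.2 & 2 & 0.2124 & $2.12\times10^6$ & 1.94 & $1.21\times10^{-5}$ & 260\\
core & 0.02 & 0.2 & 0.0463 & $4.62\times10^5$ & 0.42 & $4.6\times10^{-6}$ & $1.8\times10^4$
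\end{tabular}
\end{ruledtabular}
\end{table}

We begin with the halo region, where the parcel has to stay within about $100$~kpc of the centre. Since $\eta$ increases with $A_s$, we use the largest value allowed by Ref.~\cite{WuYu}, $A_s=0.83$. Table~\ref{T2} shows the excluded ranges. Each entry is checked by substituting its end points in Eq.~(\ref{eta}) and using the first two properties of $\eta$.

\begin{table}[htbp]
\caption{\label{T2}Values of $\alpha$ excluded for several density floors. The last column gives a published allowed range that lies entirely inside the excluded one. The limits of Ref.~\cite{Wang} are at the $95\%$ level, assume $\alpha\geq0$, and combine microwave background and supernova data with the probe named.}
\begin{ruledtabular}
\begin{tabular}{cccl}
$q$ & excluded $|\alpha|$ & excluded $\alpha$ & published range\\
\hline
2 & $\leq2.2\times10^{-5}$ & $\geq15$ & $\alpha<1.44\times10^{-5}$, total matter spectrum \cite{Wang}\\
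5 & $\leq6.6\times10^{-5}$ & $\geq6$ & $\alpha\lesssim10^{-9}$ or $\alpha\gtrsim6.7$, halo outskirts \cite{ElZant}\\
10 & $\leq1.3\times10^{-4}$ & $\geq3.8$ & $-5\times10^{-5}\lesssim\alpha\lesssim10^{-4}$ \cite{Park}\\
30 & $\leq4.2\times10^{-4}$ & $\geq2.2$ & $\alpha<3.93\times10^{-4}$, baryon spectrum \cite{Wang}\\
200 & $\leq2.8\times10^{-3}$ & $\geq1$ & $\alpha<2.68\times10^{-3}$, BAO \cite{Wang}
\end{tabular}
\end{ruledtabular}
\end{table}

The two kinds of constraint are complementary. The power spectrum needs the pressure to be nearly uniform, while the cluster needs it to vary enough to support the halo. They already conflict for $q=2$, a floor below one percent of the lowest fitted density. A tighter upper limit from smaller scales would only increase the conflict.

The floor can also be dropped in favour of a statement about averages. For $\alpha>0$ we have $h\leq0$, so (i) and (ii) alone imply
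\bea
\left\langle\,\overline{\ln\left[1+(\rho_\Lambda/n)^{1+\alpha}\right]}\,\right\rangle\geq\frac{\epsilon_*}{\beta}>\frac{1.2\times10^{-5}}{\alpha}\;.\label{log}
\eea
For the fitted halo the left side would be below $10^{-2}$. For $\alpha\leq10^{-9}$ it must exceed $1.2\times10^4$. The geometric mean of $1+(\rho_\Lambda/n)^{1+\alpha}$ around the parcel would then exceed $e^{12000}$, inside a rich cluster.

Finally we use the core region, where the parcel has to stay within about $10$~kpc of the centre. Suppose that the dark density within $112$~kpc stays above about half of its lowest fitted value there, so that $q=9000$. Equation~(\ref{max}) gives $\eta<4.5\times10^{-6}$, which is below the required $4.6\times10^{-6}$. Every $\alpha\geq0$ is then excluded, for every $0<A_s<1$. This conclusion uses neither the linear power spectrum nor the expansion history. It does use the fitted profile down to small radii, where it is less well measured.

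\section{Conclusion and discussion}

We have shown that an irrotational GCG retained in a halo must have an enthalpy contrast of at least $\epsilon_*$, given by Eq.~(\ref{main}), whatever the shape and internal motion of the halo. For Abell 2029 and a floor of ten times the cosmic mean density, this requires $|\alpha|>1.3\times10^{-4}$. Wu and Yu \cite{WuYu} found the GCG viable for $-0.21\leq\alpha\leq0.42$, and later work \cite{Sandvik,Park,Wang,ElZant} reduced this to a very small interval around zero. Under assumptions (i)--(iii), that interval is excluded as well.

The inequality is proved within the Newtonian equations. Its application is conditional, and the numbers are bounds for the stated inputs and not likelihood intervals. Retention and the density floor are physical assumptions that we have not derived from the dynamics. Their influence is explicit in Eqs.~(\ref{main}), (\ref{eta}) and (\ref{log}). For example, $T=3$~Gyr lowers the halo value of $\epsilon_*$ to $8\times10^{-6}$, and the core region still requires $3\times10^{-6}$ for $T=1$~Gyr. We have not tightened the limits that rest on the expansion history alone, which remain the relevant ones when the GCG is used only to parametrize $H(z)$.

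The exclusion of $\alpha=0$ does not affect $\Lambda$CDM. At $\alpha=0$ the GCG is single-stream dust plus a cosmological constant, and the theorem reduces to a bound on the time before shell crossing. Cold dark matter passes through shell crossing because it consists of particles. A fluid would need pressure to avoid it, and our result is that the pressure allowed by the power spectrum is too weak to do so.

A unified model based on Eq.~(\ref{eos}) must therefore give up one of our assumptions. Its halos could contain the extreme cavities demanded by Eq.~(\ref{log}), or could fail to retain any diffuse gas for a few dynamical times. They could also cease to be potential flows, through vorticity generated at shocks, a singular condensate \cite{Bilic,Avelino}, or new degrees of freedom that permit several streams \cite{Completion}. In these last cases the dark matter of clusters is no longer described by the Born--Infeld field equation.

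\end{document}
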